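# Learning-Driven Annealing with Exact Cancellation of Random Control Errors

Claude

*Autonomous unpublished manuscript*

## Abstract

Learning-Driven Annealing (LDA) modifies the problem Hamiltonian between annealing runs to mitigate control errors and short annealing times, but so far without a guarantee. We construct a feature Hamiltonian that cancels random control errors exactly on any annealer whose runs preserve the Boltzmann distribution of the realized Hamiltonian. The output converges to the error-free Boltzmann distribution for every instance, system size and error strength, without extra qubits or rejected samples. Only the statistics of the errors must be known. They may be Gaussian with arbitrary decaying time correlations, or non-Gaussian and independent. For equilibrated runs, we bound the time to solution of every instance. The overhead due to the errors is exponential only in the size of the largest single excitation that they can overturn. On a class of instances where the unmodified annealer needs $e^{\Omega(N)}$ runs at a constant error strength, $N^{2+o(1)}$ runs suffice.

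## 1 Introduction

Many combinatorial optimization problems can be written as the search for the ground state of an Ising spin glass [1]. Quantum annealers implement such models with analog controls, so each run realizes slightly wrong biases and couplers. Albash, Martin-Mayor and Hen [2] found that errors of fixed strength make the success probability decay exponentially with the number of spins $N$. They concluded that the errors must shrink as a power of $N$, or be suppressed by repetition codes of growing length.

Several remedies exist. Quantum annealing correction spends additional qubits to reduce the effective error [3, 4], coefficient reduction makes better use of the programming range [5], and calibration removes persistent offsets [6]. None of these eliminates errors that change from run to run. Exact sampling is possible when the noise affects energy *evaluations* [7, 8], but here it affects the Hamiltonian being sampled.

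Other methods feed earlier results back into the Hamiltonian [9, 10]. The closest to ours is LDA, introduced by Schulz, Willsch and Michielsen [11], which builds a feature Hamiltonian from the terms satisfied by a sampled state. Its mitigation of hardware limits is supported by benchmarks on 5580 qubits. The theorems of Ref. [11] concern the classical landscape of the feature Hamiltonian and do not address errors or convergence.

We show that a suitable feature Hamiltonian turns this mitigation into exact cancellation. Its strength and its memory are fixed by the statistics of the errors. We then bound the number of runs that the resulting protocol needs. The results are theorems about the noisy Gibbs sampler model of an annealer [12], and we report no experiments.

The construction draws on known ideas. For independent Gaussian errors, the underlying identity is the Nishimori condition [13], and the resulting chain is a proximal sampler [14] in the variables $\sigma_i$ and $\sigma_i\sigma_j$. Penney, Coolen and Sherrington showed that noisy Hebbian couplings equilibrate together with the spins [15]. Our memory kernel is a discrete fluctuation–dissipation relation [16], which has also been used to design feedback for Langevin systems [17]. To our knowledge, the use of the device's own unobserved error as the auxiliary variable is new, as are the rules for correlated and non-Gaussian errors and the runtime bounds.

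Section 2 fixes the notation and Sec. 3 describes the device. Section 4 constructs the feature Hamiltonian, Sec. 5 presents the runtime bounds, and Sec. 6 discusses their scope. The theorems are stated and proved in the appendices.

## 2 Spin-glass problems

We consider $N$ spins on a hardware graph of maximum degree $g\ge1$, with

$$H_P(\sigma)=\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_i h_i\sigma_i=\theta\cdot\phi(\sigma).\tag{1}$$

The vector $\phi(\sigma)\in\{\pm1\}^m$ lists the terms $\sigma_i$ and $\sigma_i\sigma_j$ of all biases and hardware couplers, including those programmed to zero. We take $|\theta_e|\le1$. A state $\alpha$ *satisfies* term $e$ if $\theta_e\phi_e(\alpha)<0$. The distance $d(\sigma,\sigma')$ counts the terms with $\phi_e(\sigma)\ne\phi_e(\sigma')$.

The Boltzmann distribution at the inverse temperature $\beta$ of the device is $\mu(\sigma)\propto e^{-\beta H_P(\sigma)}$. We fix a ground state $\sigma^*$ and write $p=\mu(\sigma^*)$. An error-free Boltzmann sampler needs $1/p$ runs on average to return it.

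A *droplet* is a nonempty connected set $D$ of spins. Flipping $D$ in $\sigma^*$ changes the sign of a set of terms $\partial D$, which consists of the biases in $D$ and the couplers leaving $D$. The flip costs an energy $E_D\ge0$, and we set $w_D=e^{-\beta E_D}$. Two droplets are *compatible* if they are disjoint and not adjacent. Splitting the spins that differ from $\sigma^*$ into connected components identifies each state with a set of pairwise compatible droplets, and

$$\mu(\sigma)=p\prod_{D\in\sigma}w_D.\tag{2}$$

## 3 Quantum annealing with control errors

In run $k$ we program $H_P-\beta^{-1}u_k\cdot\phi$, where $u_k$ is computed from earlier samples. The device realizes $H_P-\beta^{-1}y_k\cdot\phi$ with $y_k=u_k+\xi_k$, whose Boltzmann distribution is

$$\mu_{y_k}(\sigma)\propto\mu(\sigma)\,e^{y_k\cdot\phi(\sigma)}.\tag{3}$$

The error vector $\xi_k$ is constant during the run and is never observed. The sequence $(\xi_k)$ is independent of the initial state $\alpha_0$ and of all other randomness. Gaussian errors of standard deviation $\delta$ in programming units give $\xi_{k,e}$ the variance $t=\beta^2\delta^2$.

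The run takes the previous sample $\alpha_{k-1}$ to $\alpha_k$ with transition matrix $K_{y_k}$. We write $\nu_k$ for the distribution of $\alpha_k$ and distinguish two kinds of runs.

- A run is *thermal* if $K_y$ preserves $\mu_y$ and has positive entries. This includes a reverse anneal of any duration, however short, that is described by an irreducible classical master equation with detailed balance.
- A run is *equilibrated* if $K_y(\alpha,\cdot)=\mu_y$. This is the usual idealization of a quasistatic forward anneal [18].

Vuffray et al. [12] found that D-Wave processors behave like equilibrated runs with fluctuating parameters in a suitable programming range. Zaborniak and de Sousa [19] measured a bias-noise spectrum close to $1/f^{0.7}$, so correlations between runs must be included.

## 4 Learning-Driven Annealing with exact cancellation

### 4.1 Gaussian errors

Let the errors be centered and jointly Gaussian, with covariance matrices $\Sigma_{kl}=\mathbb E[\xi_k\xi_l^{\mathsf T}]$ and with each $\Sigma_{kk}$ diagonal. We define the feature Hamiltonian $-\beta^{-1}u_k\cdot\phi$ by

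$$u_k=\Sigma_{kk}\,\phi(\alpha_{k-1})-\sum_{l=1}^{k-1}\Sigma_{kl}\,[\phi(\alpha_l)-\phi(\alpha_{l-1})].\tag{4}$$

With this rule, thermal runs preserve $\mu$ exactly (Thm. A.1). If the errors are stationary and their correlations decay to zero, however slowly, then $\nu_k\to\mu$ from every initial state (Thm. A.2). There is no threshold on $\delta$.

For $\Sigma_{kl}=C(k-l)I$ with $C(0)=t$, Eq. (4) reads

$$u_k=\sum_{\tau=0}^{k-2}[C(\tau)-C(\tau+1)]\,\phi(\alpha_{k-1-\tau})+C(k-1)\,\phi(\alpha_0).\tag{5}$$

Past samples are thus remembered with a weight given by the decay of the error correlations. Physically, the errors act like a bath that fluctuates but does not respond to the spins. The feedback supplies the response that a bath at inverse temperature $\beta$ would have.

For errors that are independent between runs, only the last sample $\alpha$ enters:

$$J_{ij}\to J_{ij}-\beta\delta^2\alpha_i\alpha_j,\qquad h_i\to h_i-\beta\delta^2\alpha_i.\tag{6}$$

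As in Ref. [11], this favors the reference state. The strength, however, is not a tuning parameter. Consider equilibrated runs on one spin with $\mu(\sigma)\propto e^{x\sigma}$ and $u=\kappa\alpha$. As $x\to\infty$, the flip probability from $-1$ tends to one, while that from $+1$ is asymptotic to $e^{-2x-2\kappa+2t}$. Preserving $\mu$ for all $x$ therefore forces $\kappa=t$.

If $C$ is nonnegative and decreasing, the weights in Eq. (5) are nonnegative and sum to $t$. No coefficient then moves by more than $\beta\delta^2$, and we assume that the programming range has this much headroom. For illustration, $\beta\approx13$ [12] and $\delta\approx0.02$ [19] give $\beta\delta^2\approx0.005$.

### 4.2 Non-Gaussian errors

Now let the $\xi_{k,e}$ be independent with a common symmetric law $\rho$. Assume that $M(s)=\int e^{sx}\rho(dx)$ is finite for $|s|\le4$, and define the tilted laws $\rho_s(dx)=e^{sx}\rho(dx)/M(s)$. We use the randomized feature Hamiltonian

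$$u_{k,e}=\eta_{k,e}\,\phi_e(\alpha_{k-1}),\qquad \eta_{k,e}\sim\rho_2\ \text{ independently}.\tag{7}$$

Again $\mu$ is preserved and $\nu_k\to\mu$ (Thm. A.3). If the errors are bounded by $\delta$, no coefficient moves by more than $\delta$, at any temperature.

### 4.3 Lower temperatures

A short anneal freezes out at an effective temperature that may be too high. A bitmask removes this limit from the stationary distribution, provided that the device can hold chosen spins fixed.

Choose $\beta'\ge\beta$. Before each run, select each term satisfied by $\alpha_{k-1}$ independently with probability $1-e^{-2(\beta'-\beta)|\theta_e|}$. Hold the spins of the selected terms fixed and let the others equilibrate. This is a form of partial decoupling [20], and it combines with the error cancellation. The output converges to the error-free Boltzmann distribution at $\beta'$ (Thm. A.4). Its weight on the ground states is arbitrarily close to one for large $\beta'$.

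> **Protocol 1: Error-cancelling LDA**
>
> Input: $H_P$, the error statistics, and any state $\alpha_0$. For $k=1,2,\dots$:
>
> 1. Compute $u_k$ from Eq. (4) or Eq. (7).
> 2. If $\beta'>\beta$, draw the bitmask.
> 3. Program $H_P-\beta^{-1}u_k\cdot\phi$, run once from $\alpha_{k-1}$, and record $\alpha_k$.

## 5 Runtime bounds

From here on, runs are equilibrated and no bitmask is used. We treat two classes of errors. The first is that of Sec. 4.2, for which we set $a=0$. The second consists of Gaussian errors with

$$C(\tau)=\sum_j c_j a_j^{|\tau|},\qquad c_j>0,\quad 0\le a_j\le a<1,\tag{8}$$

where the sum is finite and $0^0=1$. Such sums are the standard model of $1/f$ noise over a finite band. The error strength enters through two constants $B\le1\le R$:

$$\text{Gaussian: } B=e^{-t/2},\ R=e^{4t};\qquad \text{Sec. 4.2: } B=\frac{M(1)^2}{M(2)},\ R=M(4).\tag{9}$$

Let $P$ be the transition matrix of the protocol when the same errors are made independent between runs. Let $\gamma$ be its spectral gap, and let $1-\gamma_*$ be its largest eigenvalue after the row and column of $\sigma^*$ are deleted. Theorem B.1 gives

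$$\|\nu_k-\mu\|_{TV}\le\frac{e^{-(1-a)\gamma k}}{\sqrt{\mu(\alpha_0)}},\qquad \Pr[\sigma^*\notin\{\alpha_0,\dots,\alpha_k\}]\le\frac{e^{-(1-a)\gamma_*k}}{\sqrt{\mu(\alpha_0)}}.\tag{10}$$

Time correlations thus cost at most a factor $1/(1-a)$ in these bounds. The prefactor is at most $e^{N+\beta m}$.

### 5.1 Spin domains

Partition the spins in any way into domains. Suppose that each domain is touched by at most $b_{\rm dom}$ terms and is adjacent to at most $q\ge1$ other domains. Let $\gamma_{\rm dom}$ be the gap of the ideal dynamics that resamples each domain at unit rate from its conditional distribution under $\mu$. Then (Thm. B.2)

$$\gamma\ge\frac{B^{2b_{\rm dom}}}{4(q+1)}\,\frac{\gamma_{\rm dom}}{\gamma_{\rm dom}+q^2}.\tag{11}$$

Up to a factor independent of $N$, one noisy run is worth an error-free sweep over all domains. The barriers inside the domains do not enter this factor.

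### 5.2 Time to solution

The annealer also makes global moves, which Eq. (11) ignores. To capture them, define $\omega=\max_v\sum_{D\ni v}w_D$, and let $b$ be the least integer $\geq 0$ with

$$\max_v\sum_{D\ni v,\ |\partial D|>b}w_D\,R^{|\partial D|}\le\tfrac12.\tag{12}$$

Thus $b$ measures the largest droplets that errors or thermal fluctuations can overturn. A large droplet is harmless if its energy is sufficiently above $\beta^{-1}|\partial D|\ln R$, whatever barrier surrounds it.

For every instance (Thm. B.4),

$$\gamma_*\ge\frac{p\,B^{2b}}{7(1+\omega)N\log_2^2(4/p)}.\tag{13}$$

With Gaussian errors, the ground state therefore appears with probability at least $1-\epsilon$ within

$$\frac1p\cdot e^{\beta^2\delta^2b}\cdot\frac{7(1+\omega)N\log_2^2(4/p)}{1-a}\Big(N+\beta m+\ln\frac1\epsilon\Big)\tag{14}$$

runs, rounded up. The first factor is the error-free cost. The second contains the size of a single droplet, no matter how many such droplets there are.

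For sampling, $p$ drops out when droplets are dilute. If $\zeta=(g+1)\max_v\sum_{D\ni v}|D|w_D<1$, then

$$\gamma\ge\frac{(1-\zeta)B^{2b}}{14N}.\tag{15}$$

An exponential dependence on $b$ is unavoidable for this protocol. Suppose that $\mu$ is concentrated equally on two states at distance $d$, as for a rigid cluster. Equation (18) below and the arithmetic–geometric mean inequality then give $\gamma\le B^{d}$.

### 5.3 Comparison with the unmodified annealer

Suppose that the errors are bounded by a constant $\delta$, that all droplets above a fixed size are stiff compared with $\delta$, and that $\Omega(N)$ small droplets are soft. Theorem C.1 makes these conditions precise. The unmodified annealer then returns the ground state with probability $e^{-\Omega(N)}$ at every temperature. At a suitable $\beta=O(\ln N)$, Protocol 1 returns it with probability at least $3/4$ after $N^{2+o(1)}$ runs. Exponential decay of the kind reported in Ref. [2] can therefore be avoided on these instances without reducing the errors and without encoding.

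## 6 Conclusion

We have given a version of LDA that removes random control errors from the output distribution of a thermal annealer. It replaces the empirical mitigation of Ref. [11] by a convergence theorem and explicit runtime bounds, and it needs none of the additional qubits of Refs. [3, 4].

The guarantees have limits.

- They do not cover coherent anneals or runs that fail to preserve $\mu_y$. The Hamiltonian must be reprogrammed between runs, and persistent offsets must be calibrated separately.
- The error law must be known. If it is misspecified, the output law changes by at most the total variation distance between the true and assumed laws of the error sequence. For independent Gaussian errors over $k$ runs, a small relative error $\epsilon$ in $\delta^2$ contributes $O(\epsilon\sqrt{km})$, by Pinsker's inequality.
- We prove no rate for short runs or for the bitmask.
- We have not estimated $b$ for the benchmark instances of Ref. [11], and we make no claim about their energies or wall-clock times.
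- We claim no quantum advantage. When only the ground state is wanted, classical post-processing can also repair small droplets.

Whether a comparable rule exists for coherent annealing remains open.

## Appendix A: Properties of the feature Hamiltonian

Let $\mathcal G$ be the law of the whole Gaussian error sequence, and let $\Sigma_{\cdot k}x$ denote the sequence $(\Sigma_{jk}x)_j$. We use the Cameron–Martin formula. If $z\sim\mathcal G$, then $z+\Sigma_{\cdot k}x$ has the density

$$z\mapsto\exp\big(x\cdot z_k-\tfrac12x^{\mathsf T}\Sigma_{kk}x\big)\tag{16}$$

with respect to $\mathcal G$.

**Theorem A.1.** *For thermal runs with rule (4), $\nu_0=\mu$ implies $\nu_k=\mu$ for all $k$.*

*Proof.* Define the residual error sequence

$$z^{(k)}=\xi-\sum_{l=1}^k\Sigma_{\cdot l}\,[\phi(\alpha_l)-\phi(\alpha_{l-1})].$$

By construction,

$$Y:=z^{(k-1)}+\Sigma_{\cdot k}\phi(\alpha_{k-1})=z^{(k)}+\Sigma_{\cdot k}\phi(\alpha_k).$$

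Equation (4) says precisely that the component $Y_k$ equals $\xi_k+u_k=y_k$. So run $k$ keeps $Y$ fixed and applies $K_{Y_k}$ to the spins.

We show by induction that $(\alpha_k,z^{(k)})\sim\mu\otimes\mathcal G$. This holds for $k=0$. If it holds for $k-1$, Eq. (16) gives $(\alpha_{k-1},Y)$ the law

$$\mu(\sigma)\exp\big(Y_k\cdot\phi(\sigma)-\tfrac12\operatorname{tr}\Sigma_{kk}\big)\,\mathcal G(dY).$$

Here we used that $\Sigma_{kk}$ is diagonal and $\phi_e^2=1$. Given $Y$, the state $\alpha_{k-1}$ is therefore distributed as $\mu_{Y_k}$, which the run preserves. Hence $(\alpha_k,Y)$ has the same law as $(\alpha_{k-1},Y)$. Subtracting $\Sigma_{\cdot k}\phi(\alpha_k)$ from $Y$ completes the induction. ∎

**Theorem A.2.** *If in addition the errors are stationary and $\Sigma_{kl}\to0$ as $|k-l|\to\infty$, then $\nu_k\to\mu$ for every $\nu_0$.*

*Proof.* Extend the errors to all $k\in\mathbb Z$. Let $A_k$ be the operator on $L^2(\mu\otimes\mathcal G)$ that takes the density of $(\alpha_{k-1},z^{(k-1)})$ to that of $(\alpha_k,z^{(k)})$. In the coordinates $(\sigma,Y)$, it acts at each $Y$ by the time reversal of $K_{Y_k}$, which has positive entries. By Jensen's inequality, $A_k$ is a contraction. Equality $\|A_kF\|=\|F\|$ holds only if $F$ depends on $z+\Sigma_{\cdot k}\phi(\sigma)$ alone, and then $A_kF=F$.

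By stationarity, the shift of the run index defines a unitary $S$ with $A_{k+1}=SA_kS^{-1}$. It fixes functions of $\sigma$. With $T=S^{-1}A_1$ we have $T^k=S^{-k}A_k\cdots A_1$. Thus $\nu_k(s)=\langle 1_{\sigma=s},T^kf\rangle$, where $f=\nu_0/\mu$.

Let $F$ be a weak limit point of the bounded sequence $T^kf$. We follow a standard argument for contractions [21]. For each $n$, the operator $G_n=I-(T^n)^\dagger T^n$ is positive semidefinite, and

$$\|G_n^{1/2}T^kf\|^2=\|T^kf\|^2-\|T^{k+n}f\|^2\to0\qquad(k\to\infty).$$

So $G_n^{1/2}F=0$, that is, $\|A_n\cdots A_1F\|=\|F\|$ for all $n$. The equality case, applied inductively, gives for every $k\ge1$ and almost every $z$

$$F(\sigma,z)=F(\sigma',z+\Sigma_{\cdot k}x),\qquad x=\phi(\sigma)-\phi(\sigma').\tag{17}$$

We claim that $G(\cdot+\Sigma_{\cdot k}x)\to G$ in $L^1(\mathcal G)$ for every $G\in L^2(\mathcal G)$. For bounded continuous functions of finitely many $z_j$, this follows from $\Sigma_{jk}\to0$. These functions are dense. Moreover, Eq. (16) and Cauchy–Schwarz give $\|G(\cdot+\Sigma_{\cdot k}x)\|_1\le c\|G\|_2$ with $c$ independent of $k$. The claim follows.

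Letting $k\to\infty$ in Eq. (17) shows that $F$ does not depend on $\sigma$. Since $\langle1,F\rangle=1$, we obtain $\langle1_{\sigma=s},F\rangle=\mu(s)$. This holds for every weak limit point, so $\nu_k(s)\to\mu(s)$. ∎

**Theorem A.3.** *For thermal runs with rule (7), $\mu$ is stationary and $\nu_k\to\mu$ for every $\nu_0$.*

*Proof.* By symmetry of $\rho$, the law of $y_e$ given $\phi_e(\alpha)=\pm1$ is $\rho_{\pm2}*\rho$. Put $\bar\rho=\rho_1*\rho_{-1}$. Exponential tilting commutes with convolution, so

$$e^{\pm y}\bar\rho(dy)=\frac{M(2)}{M(1)^2}\,(\rho_{\pm2}*\rho)(dy).$$

Given $\alpha$, the vector $y$ therefore has the density $\ell_\alpha(y)=B^me^{y\cdot\phi(\alpha)}$ with respect to $\bar\rho^{\otimes m}$. If $\alpha\sim\mu$, its conditional law given $y$ is $\mu_y$, which the run preserves. The samples form a finite Markov chain with positive transition probabilities, so they converge to $\mu$. ∎

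**Theorem A.4.** *With the bitmask of Sec. 4.3, Thms. A.1–A.3 hold for $\mu'\propto e^{-\beta'H_P}$ in place of $\mu$.*

*Proof.* Those proofs use only that a run has positive entries and preserves the tilted target, which is now $\mu'_y\propto\mu'e^{y\cdot\phi}$. Positivity holds because the empty selection has positive probability. If $\sigma\sim\mu'_y$, the joint weight of $\sigma$ and the selected set $\mathcal S$ is proportional to

$$\mu_y(\sigma)\prod_{e\in\mathcal S}\big(e^{2(\beta'-\beta)|\theta_e|}-1\big)\,1[\sigma\text{ satisfies }e].$$

The product depends only on the masked spins. Given $\mathcal S$ and these spins, the other spins follow the conditional law under $\mu_y$. The masked run resamples from exactly this law, so it preserves $\mu'_y$. ∎

## Appendix B: Relaxation and hitting times

The formula $\ell_\alpha=B^me^{y\cdot\phi(\alpha)}$ also holds for rule (6), with $\bar\rho=\mathcal N(0,t)$. In both cases, integrating against $\bar\rho^{\otimes m}$,

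$$P(\sigma,\sigma')=\mu(\sigma')\int\frac{\ell_\sigma\ell_{\sigma'}}{\bar\ell},\qquad\bar\ell=\sum_\tau\mu(\tau)\ell_\tau.\tag{18}$$

So $P$ is reversible and positive semidefinite on $L^2(\mu)$. Its Dirichlet form is

$$\mathcal E(f)=\tfrac12\sum_{\sigma,\sigma'}\mu(\sigma)P(\sigma,\sigma')[f(\sigma)-f(\sigma')]^2=\mathbb E\operatorname{Var}(f\mid y).$$

Thus $\gamma=\inf\mathcal E(f)/\operatorname{Var}f$, and $\gamma_*=\inf\mathcal E(f)/\|f\|^2$ over $f$ with $f(\sigma^*)=0$. We use three facts.

**(F1)** $P(\sigma,\sigma')\ge\mu(\sigma')B^{2d(\sigma,\sigma')}$. Indeed, $\int\bar\ell=1$, so Cauchy–Schwarz gives $\int\ell_\sigma\ell_{\sigma'}/\bar\ell\ge(\int\sqrt{\ell_\sigma\ell_{\sigma'}})^2$. The last integral factorizes over terms and equals $B^{d(\sigma,\sigma')}$.

**(F2)** $\int\ell_\sigma\ell_{\sigma'}/\ell_\tau\le R^{d(\sigma',\tau)}$. A term contributes $\int Be^{\pm3y}\bar\rho(dy)=R$ if $\phi_e(\sigma)=\phi_e(\sigma')\ne\phi_e(\tau)$, and contributes one otherwise.

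**(F3)** For any partition of the states into classes $\mathcal C$, we have $\mathcal E(f)\ge\sum_{\mathcal C}\mu(\mathcal C)\mathcal E_{\mathcal C}(f)$. Here $\mathcal E_{\mathcal C}$ belongs to the chain (18) built from $\mu(\cdot\mid\mathcal C)$, which also obeys (F1). This holds because additional conditioning lowers the expected variance.

**Theorem B.1.** *Equation (10) holds for both error classes of Sec. 5.*

*Proof.* For independent errors, these are the usual spectral bounds for $P$.

For errors of the form (8), write $\xi_k=\sum_jx_{j,k}$. The $x_j$ are independent stationary Gaussian processes of variance $c_j$, with $x_{j,k+1}=a_jx_{j,k}+\text{fresh noise}$. Set

$$r_{j,k}=x_{j,k}-\sum_{l<k}c_ja_j^{k-l}[\phi(\alpha_l)-\phi(\alpha_{l-1})],\qquad X_j=r_{j,k}+c_j\phi(\alpha_{k-1}).$$

Then $y_k=\sum_jX_j$. The pair $(\sigma,r)$ evolves in two alternating steps. The run resamples $\sigma$ from $\mu_y$ at fixed $X$. Then $r$ undergoes the same autoregression as $x$.

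We work in $L^2(\mu\otimes\mathcal N)$, where $\mathcal N$ is the law of $(x_{j,1})_j$. As in Thm. A.1, the conditional law of $\sigma$ given $X$ under this measure is $\mu_y$. The first step therefore acts on densities as the projection $\Pi=\mathbb E[\,\cdot\mid X]$. With $Q=\mathbb E[\,\cdot\mid\sigma]$, the operator $Q\Pi Q$ acts as $P$ on functions of $\sigma$. The second step is an operator $U$ that is diagonal in the Hermite polynomials of $r$. Its eigenvalues lie in $[0,a]$, except on functions of $\sigma$ alone, where they equal one. Hence $0\le U\le aI+(1-a)Q$.

Let $\Lambda$ be either the projection orthogonal to the constants or multiplication by $1[\sigma\ne\sigma^*]$. Let $\gamma_\Lambda$ be $\gamma$ or $\gamma_*$, respectively. Both choices commute with $Q$ and $U$. Also $\|\Pi Q\Lambda\Pi\|=\|\Lambda Q\Pi Q\Lambda\|=1-\gamma_\Lambda$. Therefore $0\le\Pi U\Lambda\Pi\le1-(1-a)\gamma_\Lambda$, and

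$$V_k=(\Lambda Q\Pi)(\Pi U\Lambda\Pi)^{k-1}(\Pi Q\Lambda)\quad\text{has}\quad\|V_k\|\le e^{-(1-a)\gamma_\Lambda k}.$$

Apply $V_k$ to the initial density, which has norm $\mu(\alpha_0)^{-1/2}$. For the first choice of $\Lambda$, the result is $\nu_k/\mu-1$. For the second, it is the density of $\alpha_k$ on the event that $\sigma^*$ has not appeared. Bounding $L^1$ norms by $L^2$ norms gives Eq. (10). ∎

**Theorem B.2.** *Equation (11) holds for every instance.*

*Proof.* Color the domains with $q+1$ colors so that adjacent domains differ. Let $\Pi_c$ be the conditional expectation under $\mu$ given all spins outside color $c$.

Given these spins, the domains of color $c$ are independent, and each term touches at most one of them. The conditional chain is thus a tensor product over these domains. Each factor is positive semidefinite and, by (F1), has gap at least $B^{2b_{\rm dom}}$. The product has the same bound, so (F3) yields

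$$\mathcal E(f)\ge B^{2b_{\rm dom}}\|(I-\Pi_c)f\|^2\quad\text{for each }c.$$

We now use two known inequalities for orthogonal projections $Q_i$.

- *Detectability lemma* [22]. Suppose that each $Q_i$ commutes with all but $q$ others, that $\sum_iQ_i$ has gap $\lambda$ above its kernel, and that $f$ is orthogonal to this kernel. Then $\|\prod_i(I-Q_i)f\|^2\le\|f\|^2/(1+\lambda/q^2)$ for any ordering.
- *Gao's bound* [23]. For all $f$, $\|\prod_i(I-Q_i)f\|^2\ge\|f\|^2-4\sum_i\|Q_if\|^2$.

Apply the first with $I-Q_i$ the resampling of domain $i$, ordered by color. Then $\lambda=\gamma_{\rm dom}$ and the product is $\prod_c\Pi_c$. Apply the second to the projections $I-\Pi_c$. For $f$ of mean zero, we obtain

$$\sum_c\|(I-\Pi_c)f\|^2\ge\frac14\,\frac{\gamma_{\rm dom}}{\gamma_{\rm dom}+q^2}\,\|f\|^2.$$

Averaging over the colors proves the claim. ∎

Let $\sigma^v$ denote $\sigma$ with the droplet containing spin $v$ removed. If there is no such droplet, set $\sigma^v=\sigma$.

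**Lemma B.3.** *For every $v$ and $f$,*

$$\sum_\sigma\mu(\sigma)[f(\sigma)-f(\sigma^v)]^2\le7(1+\omega)B^{-2b}\,\mathcal E(f).$$

*Proof.* Partition the states by the value of $\sigma^v$. By (F3), it suffices to prove the inequality within each class.

A class consists of a center $\tau$ and the states obtained by adding one compatible droplet $D\ni v$. Label these by $D$, and label the center by $\emptyset$ with $w_\emptyset=1$. The conditional distribution is $w_D/W$, where $W\le1+\omega$. Let $P$ now be the chain of this class, normalize $f(\emptyset)=0$, and put

$$\mathcal E'=\tfrac12\sum_{D,D'}w_DP(D,D')[f(D)-f(D')]^2.$$

Call $D$ *small* if $|\partial D|\le b$, including $D=\emptyset$, and *large* otherwise. Let $F_s$ and $F_l$ be the sums of $w_Df(D)^2$ over small and large $D$.

For small $D$, (F1) gives $P(D,\emptyset)\ge B^{2b}/W$. Hence $F_s\le WB^{-2b}\mathcal E'$.

Next, keep only the center in the denominator of Eq. (18). By (F2), $P(D,D')\le w_{D'}R^{|\partial D'|}$. By Eq. (12), every state then moves to a large one with probability at most $1/2$. We use this twice, together with reversibility and $f(D)^2\le2[f(D)-f(D')]^2+2f(D')^2$:

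$$\tfrac12F_l\le\sum_{D\text{ large},\,D'\text{ small}}w_DP(D,D')f(D)^2\le2\mathcal E'+F_s.$$

Thus $F_s+F_l\le4\mathcal E'+3F_s\le7WB^{-2b}\mathcal E'$. ∎

**Theorem B.4.** *Equation (13) holds for every instance. Equation (15) holds whenever $\zeta<1$.*

*Proof.* For Eq. (13) we use canonical paths [24]. Let $f(\sigma^*)=0$, order the spins, and let $n(\sigma)$ count the droplets of $\sigma$. Repeatedly remove the droplet containing the first flipped spin. This gives a path $\sigma=\sigma_0,\dots,\sigma_n=\sigma^*$. Since $\sum_j1/[j(j+1)]\le1$, Cauchy–Schwarz gives

$$f(\sigma)^2\le\sum_j(j+1)^2[f(\sigma_{j-1})-f(\sigma_j)]^2.$$

If $\sigma_{j-1}=\tau$, then $\sigma$ is the union of $\tau$ and a state $\sigma'$ with $j-1$ droplets. By Eq. (2), $\mu(\sigma)=\mu(\tau)\mu(\sigma')/p$. Summing over all $\sigma'$,

$$\|f\|^2\le\frac{\mathbb E_\mu(n+2)^2}{p}\sum_v\sum_\tau\mu(\tau)[f(\tau)-f(\tau^v)]^2.$$

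A state can be split into an ordered pair of states in $2^n$ ways, so Eq. (2) also gives $\mathbb E_\mu2^n\le1/p$. The function $(2+\log_2x)^2$ is increasing and concave for $x\ge1$. Hence $\mathbb E_\mu(n+2)^2\le\log_2^2(4/p)$, and Lemma B.3 proves Eq. (13).

For Eq. (15) we compare with the polymer dynamics of Ref. [25], in continuous time. Each droplet present disappears at rate one. Each droplet $D$ compatible with those present appears at rate $w_D$. This process is reversible for $\mu$.

Run two copies with the same clocks, and measure their distance by the sum of $|D|$ over droplets present in exactly one copy. Each such $D$ disappears at rate one. A droplet $D'$ can appear in only one copy only if it is incompatible with such a $D$. It then contains one of at most $(g+1)|D|$ spins, so these births increase the distance at rate at most $\zeta|D|$. The expected distance therefore decays at rate at least $1-\zeta$.

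Lipschitz constants contract at the same rate. Applying this to the eigenfunctions shows that the gap is at least $1-\zeta$, that is,

$$(1-\zeta)\operatorname{Var}f\le\sum_\sigma\mu(\sigma)\sum_{D\in\sigma}[f(\sigma)-f(\sigma\setminus D)]^2.$$

The right side is at most the sum over $v$ of the left side of Lemma B.3. Since $\omega\le\zeta<1$, Eq. (15) follows. ∎

*Remark.* If all $h_i$ vanish, the global flip costs no energy and would make $b$ extensive. In this case, take both $\pm\sigma^*$ as the target. The chain with these states deleted has a flip-symmetric leading eigenfunction, so only symmetric $f$ matter. At least half of $\|f\|^2$ comes from states with at most $N/2$ flipped spins, and the paths stay in this set. Restricting the classes of Lemma B.3 to it proves Eq. (13) with 14 in place of 7, where $b$ and $\omega$ now involve only droplets with $|D|\le N/2$.

## Appendix C: Constant error strength

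**Theorem C.1.** *Let the errors $\xi_{k,e}/\beta$ be independent, with a fixed symmetric law of essential supremum $\delta>0$. Fix $g$, $b_0\ge1$ and $\Delta>0$. Consider instances in which every droplet has $E_D\ge\Delta$, and*

$$E_D\ge(4\delta+\Delta)|\partial D|\quad\text{whenever }|\partial D|>b_0.$$

*Put $\kappa=\Delta/b_0$ and $\beta_0=\kappa^{-1}\ln[8eg(g+1)]$. For equilibrated runs, the following hold.*

*(a) At any fixed $\beta\ge\beta_0$, rule (7) gives $\|\nu_k-\mu\|_{TV}\le\epsilon$ after $O(N^2+N\ln(1/\epsilon))$ runs.*

*(b) At $\beta=\beta_0+\kappa^{-1}\ln N$, it gives $\nu_k(\sigma^*)\ge3/4$ after $N^{2+o(1)}$ runs.*

*(c) Suppose that there are $n$ pairwise compatible droplets with $|\partial D|\le b_0$ and $E_D\le\delta|\partial D|$. Then an unmodified run returns $\sigma^*$ with probability at most $e^{-cn}$, where $c>0$ is independent of $N$ and $\beta$.*

*Proof.* Since $|D|\le|\partial D|$, every droplet has $E_D\ge\kappa|D|$. Since $R\le e^{4\beta\delta}$, droplets with $|\partial D|>b_0$ also obey $w_DR^{|\partial D|}\le e^{-\beta\kappa|D|}$. At most $(eg)^s$ droplets of $s$ spins contain a given spin [26].

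Put $x=eg\,e^{-\beta\kappa}$, so that $x\le1/[8(g+1)]$ for $\beta\ge\beta_0$. Then $\sum_{s\ge1}sx^s\le2x$, which gives $b\le b_0$, $\omega\le2x$ and $\zeta\le1/4$. By Eq. (15), $\gamma=\Omega(B^{2b_0}/N)$. Equation (10) now proves (a).

In (b) we have $x\le1/(16N)$. Thus $1/p\le\prod_D(1+w_D)\le e^{N\omega}\le e^{1/8}$, and $p\ge7/8$. As $\beta\to\infty$, $\beta^{-1}\ln M(s)\to s\delta$ for $s>0$. Hence $\ln B=2\ln M(1)-\ln M(2)=o(\beta)$, and $B^{-2b_0}=N^{o(1)}$. Equation (10) with total variation error $1/8$ proves (b).

For (c), let

$$\tilde w_D=w_D\exp\Big[-2\sum_{e\in\partial D}\xi_e\phi_e(\sigma^*)\Big]$$

be the realized weights of the $n$ droplets. Their sets $\partial D$ are disjoint, so these weights are independent. Counting only the states made from these droplets gives $\mu_\xi(\sigma^*)\le\prod_D(1+\tilde w_D)^{-1}$.

If $\xi_e\phi_e(\sigma^*)\le-\beta\delta/2$ for all $e\in\partial D$, then $\tilde w_D\ge1$. This event has probability at least $r=\Pr[\xi_e/\beta\ge\delta/2]^{b_0}>0$. The success probability is therefore at most $(1-r/2)^n$. ∎

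The hypotheses are compatible with $n=\Omega(N)$ on every graph of bounded degree. Choose an independent set $I$ with $|I|\ge N/(g+1)$, and let $\sigma^*$ satisfy all terms. Give the terms touching $I$ magnitude $\delta/2$, the other couplers magnitude one, and the other biases magnitude $h$, where $5\delta(g+1)^2\le2h\le2$.

Each spin of $I$ is then a droplet as in (c). A droplet with at least two spins has at least $|D|/(g+1)$ spins outside $I$. Therefore $E_D\ge2h|\partial D|/(g+1)^2\ge5\delta|\partial D|$, and we can take $b_0=g+1$ and $\Delta=\delta$. This example is classically easy and serves only to show that the class is nonempty. The theorem itself places no restriction on frustration, barrier heights or the number of local minima.
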